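# Twisted Alexander polynomials and separable surfaces: a proof by symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedl and Vidussi proved that a primitive class $\phi$ on an irreducible 3-manifold is fibered if its twisted Alexander polynomials are all nonzero and it is dual to a connected incompressible surface with separable fundamental group. We give a shorter and more elementary proof. In a finite regular cover, nonvanishing forces the $d$ components over the surface to be homologous. Hence $d$ divides the pullback of $\phi$, and comparing two indices shows that the surface group is $\ker\phi$. The proof uses no cutting, exact sequence, rank computation or amalgamated product. It does not need the surface to be incompressible, and it extends to singular surfaces.

## 1. Introduction

Throughout, $N$ is a compact, connected, oriented 3-manifold, possibly with boundary. We write $\pi=\pi_1(N)$ and fix a primitive class $\phi\in H^1(N;\mathbb Z)$, that is, an epimorphism $\pi\to\mathbb Z$. Surfaces are compact and oriented, and until Section 5 they are properly embedded. A surface $S$ is *dual* to $\phi$ if $\phi(\gamma)$ equals the intersection number $\gamma\cdot S$ for every loop $\gamma$. Homology has integer coefficients.

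The letter $\alpha$ always denotes an epimorphism from $\pi$ onto a finite group $G$, and $\Delta^\alpha_{N,\phi}$ is the associated twisted Alexander polynomial. A subgroup $A\le\pi$ is *separable* if every $g\notin A$ satisfies $\alpha(g)\notin\alpha(A)$ for some $\alpha$.

**Theorem 1.** *Let $N$ be irreducible, and suppose that $\Delta^\alpha_{N,\phi}\neq0$ for every $\alpha$. Suppose that $\phi$ is dual to a connected surface $S$ such that the image $A$ of $\pi_1(S)$ in $\pi$ is separable. Then $A=\ker\phi$, and $(N,\phi)$ fibers over $S^1$.*

For $N$ closed and $S$ incompressible, this is the main theorem of Friedl and Vidussi [FV08, Theorem 4.2]. The statement also covers Theorem 1 of that paper and the extension to toroidal boundary remarked on there.

### Previous work

The simplest earlier proof I know is the original one. It cuts $N$ along $S$, compares ranks in a twisted Mayer–Vietoris sequence, and ends with Stallings' fibration theorem. The same method is used in the later account [FV10, Theorem B] and in the extension to groups by Hughes and Kielak [HK, §3.2]. For knots, Silver and Williams [SW, Theorem 3.4] show that some twisted polynomial vanishes exactly when $\alpha(A)\ne\alpha(\ker\phi)$ for some $\alpha$. For the direction needed here, they invoke the proof in [FV08].

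The separability hypothesis is now known to be unnecessary [FV13]. Indeed, it holds for every connected, properly embedded, $\pi_1$-injective surface [PW]. These much deeper results do not give another proof of Theorem 1: the argument of [FV13] uses [FV08, Theorem 4.2] as a step, and [PW] verifies a hypothesis of that theorem. The fibering criteria of [FV11] and [Si] assume that the polynomials are monic, which is stronger than nonvanishing.

### What is new

The main contribution is the proof of Theorem 1 in Section 3. It reaches the equality $A=\ker\phi$ using only covering spaces and intersection numbers. Section 4 compares it with the earlier proof. Section 5 shows that the same argument gives a sharp divisibility statement for singular surfaces, which I have not seen elsewhere.

The overall plan of using separability and then Stallings' theorem is that of [FV08]. The map $I$ in Step 1 below is the classical equivariant intersection pairing [Bl]. The idea that a nonzero Alexander polynomial restricts the components of a dual surface appears in McMullen [McM, Proposition 6.1].

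As in [FV08], the last step is the following classical result. It is the only theorem of 3-manifold topology that we use.

**Stallings' theorem** ([St]; see also [He, Chapter 11]). *Let $N$ be a compact, connected, orientable, irreducible 3-manifold. Every epimorphism $\pi_1(N)\to\mathbb Z$ with finitely generated kernel is induced by a fibration $N\to S^1$.*

(Stallings' original statement excludes the kernel $\mathbb Z/2$. This case does not occur for orientable irreducible $N$.)

## 2. The definition of the polynomial

Put $\Lambda=\mathbb Z[t^{\pm1}]$. Let $\pi$ act on the universal cover $\widetilde N$ by deck transformations, on $G$ through $\alpha$, and on $\mathbb Z$ through $\phi$. This gives coverings
$$
X=(\widetilde N\times G\times\mathbb Z)/\pi\ \xrightarrow{\ q\ }\ Y=(\widetilde N\times G)/\pi\ \xrightarrow{\ p\ }\ N .
$$
Thus $Y$ is the connected regular cover with fundamental group $\ker\alpha$. The space $X$ is the $\mathbb Z$-cover of $Y$ determined by the class
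$$\theta=p^*\phi .$$
It may be disconnected. We write $t$ for the deck transformation of $X$ that adds $1$ to the last coordinate.

The twisted chain complex $C_*(\widetilde N)\otimes_{\mathbb Z[\pi]}\mathbb Z[G\times\mathbb Z]$ of [FV08, §3] is the chain complex of $X$. So, by definition, $\Delta^\alpha_{N,\phi}$ is the order of the $\Lambda$-module $H_1(X)$: the greatest common divisor of the $s\times s$ minors of a presentation matrix on $s$ generators. Each such minor annihilates the module, by Cramer's rule. Hence
$$
\Delta^\alpha_{N,\phi}\ne0\quad\Longrightarrow\quad H_1(X)\text{ is a torsion }\Lambda\text{-module}.
$$

## 3. The proof

Let $S$ be a connected surface dual to $\phi$. Take the base point on $S$, and let $A$ be the image of $\pi_1(S)$ in $\pi$. A loop on $S$ can be pushed off $S$, so $A\subseteq\ker\phi$.

**Proposition 2.** *If $\Delta^\alpha_{N,\phi}\neq0$, then $\alpha(A)=\alpha(\ker\phi)$.*

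*Proof.* Put $d=[G:\alpha(A)]$. The components of $p^{-1}(S)$ correspond to the cosets of $\alpha(A)$ in $G$, so there are $d$ of them. The deck group of $p$ permutes them transitively and preserves all lifted orientations. Let $F$ be one of the components.

**Step 1. If $\gamma\in H_1(Y)$ and $\theta(\gamma)=0$, then $\gamma\cdot F=0$.**

The class $\theta$ vanishes on loops in $F$. So $q^{-1}(F)$ is the disjoint union of the translates $t^k\widetilde F$ of a compact lift $\widetilde F$. Define
$$
I\colon H_1(X)\to\Lambda,\qquad I(c)=\sum_{k\in\mathbb Z}\,(c\cdot t^k\widetilde F)\,t^k .
$$
The sum is finite because cycles are compact, and $I(tc)=tI(c)$. A $\Lambda$-linear map from a torsion module to $\Lambda$ is zero, so $I=0$.

Represent $\gamma$ by a loop. Since $\theta(\gamma)=0$, it lifts to a loop $c$ in $X$, and
$$\gamma\cdot F=\sum_k c\cdot t^k\widetilde F=0 .$$

**Step 2. The class $\theta$ is divisible by $d$.**

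Let $\gamma\in H_1(Y)$ be arbitrary, and let $g$ be a deck transformation of $p$. Since $\theta$ is pulled back from $N$, it vanishes on $g^{-1}\gamma-\gamma$. Step 1 therefore gives
$$\gamma\cdot gF=g^{-1}\gamma\cdot F=\gamma\cdot F .$$
So $\gamma$ has the same intersection number with all $d$ components of $p^{-1}(S)$, and
$$
\theta(\gamma)=\gamma\cdot p^{-1}(S)=d\,(\gamma\cdot F). \tag{1}
$$

**Step 3. Compare indices.**

By (1), $\phi(\ker\alpha)\subseteq d\mathbb Z$. Since $\phi(A)=0$, it follows that
$$A\ker\alpha\subseteq\phi^{-1}(d\mathbb Z).$$
Both subgroups have index $d$ in $\pi$, so they are equal. Thus $A\subseteq\ker\phi\subseteq A\ker\alpha$, and applying $\alpha$ proves the proposition. ∎

*Proof of Theorem 1.* Let $g\in\ker\phi$. By Proposition 2, $\alpha(g)\in\alpha(A)$ for every $\alpha$, so $g\in A$ by separability. Hence $\ker\phi=A$. This group is finitely generated because $S$ is compact, and Stallings' theorem applies. ∎

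## 4. Comparison with the earlier proof

Both proofs start from the fact that a module of nonzero order is torsion, and both finish with Stallings' theorem. Between these two points, the proof in [FV08] takes the following steps.

1. It cuts $N$ along $S$ to obtain a manifold $M$. It uses incompressibility and Dehn's lemma to show that $\pi_1(S)\to\pi_1(M)$ is injective, and deduces that $\pi_1(M)\to\pi$ is injective.
2. It imports from [FK, Proposition 3.2] a Mayer–Vietoris sequence with coefficients in $\mathbb Z[G][t^{\pm1}]$.
3. It computes the ranks of the twisted $H_0$ of $S$, $M$ and $N$, using two preparatory lemmas [FV08, Lemmas 4.3 and 4.4].
4. It tensors the sequence with $\mathbb Q(t)$ and compares ranks. With separability, this shows that both inclusions $\pi_1(S)\to\pi_1(M)$ are onto.
5. It writes $\ker\phi$ as an infinite amalgamated product of copies of $\pi_1(M)$, and concludes that $\ker\phi$ is finitely generated.

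Items 1 and 5 disappear in Section 3 because we compare $A$ with $\ker\phi$ directly, so $M$ is never introduced. This is also why incompressibility is not needed.

Items 2–4 are replaced by one explicit map and the symmetry of the cover. In the language of [FV08], the map $I$ is one coordinate of the Mayer–Vietoris connecting homomorphism. The earlier proof needs the rank of the image of that homomorphism, and finds it from exactness and the three $H_0$ terms. We need only the identity $I(tc)=tI(c)$.

## 5. Singular surfaces

This section is not needed for Theorem 1. Since nothing was cut, the proof also applies to surfaces that are not embedded.

**Proposition 3.** *Let $f\colon(S,\partial S)\to(N,\partial N)$ be a map from a compact, connected, oriented surface. Suppose that $A=f_*\pi_1(S)$ lies in $\ker\phi$, and that $f_*[S]$ is dual to $m\phi$ for an integer $m\ge1$. If $\Delta^\alpha_{N,\phi}\ne0$, then*
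$$[\alpha(\ker\phi):\alpha(A)]\ \text{ divides }\ m .$$

*Proof.* We may take $f$ smooth. In the proof of Proposition 2, replace $p^{-1}(S)$ by the pulled-back cover
$$\{(s,y)\in S\times Y: f(s)=p(y)\},$$
mapped to $Y$ by the second coordinate. It again has $d=[G:\alpha(A)]$ components, permuted transitively by the deck group. Each component $F$ lifts to $X$, because $A\subseteq\ker\phi$.

Steps 1 and 2 use only intersection numbers of loops with these surfaces, so they apply to the singular surfaces as well. Equation (1) becomes
$$m\,\theta(\gamma)=d\,(\gamma\cdot F).$$

Write $\phi(\ker\alpha)=e\mathbb Z$ with $e>0$. Choosing $\gamma$ with $\theta(\gamma)=e$ shows that $d$ divides $me$. Since $\ker\phi\cdot\ker\alpha=\phi^{-1}(e\mathbb Z)$, we have $e=[G:\alpha(\ker\phi)]$. Hence $[\alpha(\ker\phi):\alpha(A)]=d/e$, which divides $m$. ∎

The index $m$ is attained. Let $N=\Sigma\times S^1$ with $\Sigma$ closed of positive genus, and let $\phi$ be the class of the projection to $S^1$. Choose an epimorphism $\beta\colon\pi_1(\Sigma)\to\mathbb Z/m$. Let $f$ be the corresponding $m$-fold covering of a fiber, and let $\alpha$ be the projection $\pi\to\pi_1(\Sigma)$ followed by $\beta$. Then $X=S\times\mathbb R$, so $\Delta^\alpha_{N,\phi}$ is a power of $t-1$ and is nonzero. Here $\alpha(A)=0$ and $\alpha(\ker\phi)=\mathbb Z/m$.
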